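\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\whp}{{\bf whp}}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\EX}{\ensuremath{\operatorname{Exp}(1)}}
\newcommand{\Evict}{{\bf Evict}}
\newcommand{\Move}{{\bf Move}}

\begin{document}

\title{A short proof of the Frieze--Sorkin bound for random three-dimensional assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3-dimensional assignment problem with independent exponential costs. Frieze and Sorkin showed that a solution of cost $n^{-1+o(1)}$ can be found efficiently. We give a short proof of their theorem, replacing their alternating-path trees by single chains of evictions whose analysis reduces to the coupon collector's problem. The resulting algorithm runs in linear time and, with high probability, achieves the smaller cost $O(n^{-1}\log^3 n)$.
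\end{abstract}

\section{Introduction}

Let $C=[C_{i,j,c}]$ be an $n\times n\times n$ array of costs. We call the three coordinates of a triple $(i,j,c)\in[n]^3$ its {\em row}, {\em column} and {\em colour}. A {\em partial assignment} is a set $T$ of triples, no two of which share a row, a column or a colour. It is an {\em assignment} if $|T|=n$, and its cost is $C(T)=\sum_{(i,j,c)\in T}C_{i,j,c}$. Finding a cheapest assignment is NP-hard \cite{Karp}. The problem is called Planar in \cite{FS10}, and Axial in \cite{FS15,FKNP}.

Throughout, the entries of $C$ are independent \EX\ variables, i.e., exponential with mean one. In the two-dimensional analogue the optimum can be computed in polynomial time, and Aldous \cite{Aldous} proved that its expectation tends to $\zeta(2)$. In three dimensions, summing the row minima shows that the optimum is $\Omega(1/n)$ with high probability (\whp). Frieze and Sorkin \cite{FS10} deduced an upper bound of $O(n^{-1}\log n)$ from the work of Johansson, Kahn and Vu \cite{JKV}. Frankston, Kahn, Narayanan and Park \cite{FKNP} later showed that the true order is $1/n$. Neither upper bound comes with an efficient algorithm. The main theorem of \cite{FS10} (Theorem 2 there) supplies one, at a somewhat higher cost.

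\begin{theorem}[Frieze and Sorkin]\label{thFS}
Fix $\gamma<1/2$, let $1\le k\le\gamma\log_2\log n$, and put $\theta_k=1/(2^{k+1}-1)$. There is an algorithm which, \whp,
\begin{description}
\item[(a)] runs in time $O(n^{2^{k+2}})$;
\item[(b)] outputs an assignment $T$ with $C(T)=O(2^kn^{-1+\theta_k}\log n)$.
\end{description}
\end{theorem}

Their algorithm, {\bf BDTS}$(k)$, is specified in the course of their proof. The journal version \cite{FS15} brings the running time down to $O(n^3)$, with $2^{4k}$ in place of $2^k$ in (b). Both versions use three phases. The main phase augments along binary trees in which a new triple displaces two old ones, and its analysis must track the number of candidates at each level of the tree and the interference between successive trees.

We do not analyse {\bf BDTS}$(k)$ itself. We prove Theorem \ref{thFS} with a simpler algorithm, \Evict, which has one phase and no parameters.

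\begin{theorem}\label{thmain}
With probability $1-O(1/n)$,
\begin{description}
\item[(a)] Algorithm \Evict\ runs in time $O(n^3)$;
\item[(b)] it outputs an assignment $T$ with $C(T)=O(n^{-1}\log^3n)$.
\end{description}
\end{theorem}

Theorem \ref{thFS} follows for all $k$ at once. Indeed, in the stated range $\theta_k\ge 2^{-k-1}\ge\frac12(\log n)^{-1/2}$, and so $n^{\theta_k}\ge e^{\sqrt{\log n}/2}\ge\log^2n$ for large $n$. We know of no earlier polynomial time algorithm that comes within a polylogarithmic factor of the optimum.

The idea is to let a row take {\em any column}, but only an {\em unused colour}. If $x$ colours are unused, the best of these $nx$ options costs about $1/(nx)$. It displaces at most one other row. That row gives back its colour, and so it too has $nx$ options, even when $x=1$. The chosen columns are uniformly random, so a breadth-first search soon finds a chain of $O(\log n)$ evictions that ends in an unused column. Summing $1/(nx)$ over $x$ costs a second logarithm, and returning to the same row several times costs a third.

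The ingredients have been used before. Refreshing the costs by the memoryless property is taken from \cite{FS10}, and goes back to the work of Coppersmith and Sorkin \cite{CS} on short alternating paths in two dimensions. The final phase of \cite{FS10} also reuses coordinates released by deleted triples. Insertion by eviction is the method of cuckoo hashing \cite{PR}, and the breadth-first form appears in Fotakis, Pagh, Sanders and Spirakis \cite{FPSS}. Drawing a fresh random edge at each step, and checking that no vertex is asked for more than $O(\log n)$ of them, is in the manner of Angluin and Valiant \cite{AV}. What we add is the choice of move, which lets these tools for graphs handle the three-dimensional problem.

Two questions remain:
\begin{description}
\item[Q1] Can a polynomial time algorithm achieve cost $O(1/n)$ \whp?
\item[Q2] Can one come close to the optimum in dimension four or more?
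\end{description}

\subsection{Structure of the paper}
Section \ref{secalg} describes \Evict\ and Section \ref{secproof} proves Theorem \ref{thmain}. Section \ref{secvar}, which is not needed for either theorem, shows how to restore the depth parameter $k$ and how to make the algorithm deterministic. Logarithms are natural unless a base is shown, and $n$ is assumed large. An arithmetic operation on reals, or a draw from \EX, takes unit time.

\section{The Algorithm}\label{secalg}

The algorithm keeps a working array $D$, initially equal to $C$, and inserts the rows one at a time. Stage $i$ starts with a partial assignment $T$ whose rows are $1,\ldots,i-1$. During this stage we write $x=n-i+1$.

\subsection{States and Moves}
A {\em state} of stage $i$ is a partial assignment $S$ that uses the same columns as $T$, and all but one of the rows $1,\ldots,i$. The missing row is said to be {\em waiting}. Thus $T$ is a state in which row $i$ is waiting. Every state leaves exactly $x$ colours unused.

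\medskip\noindent{\bf Move}$(S)$
\begin{enumerate}
\item Let $p$ be the waiting row of $S$, and $K$ the set of colours unused by $S$. Choose the triple $(p,j,c)$ at which $D$ is smallest in the {\em block} $\{p\}\times[n]\times K$, and let $\delta=D_{p,j,c}$.
\item Subtract $\delta$ from every entry of $D$ in the block. Overwrite $D_{p,j,c}$, which is now zero, with a fresh \EX\ sample.
\item Return a copy of $S$ in which the triple in column $j$, if there is one, has been deleted, and $(p,j,c)$ has been added.
\end{enumerate}

We call this a move {\em by row} $p$. If it deletes a triple $(q,j,c')$, it {\em evicts} row $q$, and the result is a state in which $q$ is waiting. Otherwise it {\em succeeds}, and the result is a partial assignment with rows $1,\ldots,i$.

\subsection{The Search}
We make two moves from each state, in breadth-first order, until one succeeds.

\medskip\noindent{\bf Evict}
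\begin{enumerate}
\item Let $D=C$ and $T=\emptyset$.
\item For $i=1,\ldots,n$ do the following:
\begin{itemize}
\item Let $S_1=T$.
\item For $t=2,3,\ldots$ let $S_t=\Move(S_{\lfloor t/2\rfloor})$, stopping at the first success.
\item Replace $T$ by the last set $S_t$.
\end{itemize}
\item Output $T$.
\end{enumerate}

All moves act on the same array $D$, and changes to it are never undone. A row may be evicted several times in a stage, even along one branch. This does no harm, since each node of the search carries its own partial assignment.

\section{Proof of Theorem \ref{thmain}}\label{secproof}

Number the moves consecutively through the whole run. For each move put $\xi=nx\delta$, and let $Y_p$ be the sum of $\xi$ over all moves by row $p$. The {\em history} before a move is the list of triples chosen, and values $\delta$ found, by the earlier moves.

\subsection{Distribution of a Move}

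\begin{lemma}\label{lemfresh}
\leavevmode
\begin{description}
\item[(a)] Given the history before a move, its column is uniform on $[n]$.
\item[(b)] Given all the triples chosen in the run, the values $\xi$ are independent \EX\ variables.
\end{description}
\end{lemma}

\begin{proof}
We claim that, given the history before any move, the entries of $D$ are independent \EX\ variables. This holds at the start. Suppose that it holds before some move. The block of that move is determined by the triples chosen earlier, and it has $nx$ entries. By the memoryless property, the position of their minimum is uniform, the minimum $\delta$ is exponential with rate $nx$, the excesses of the other entries over $\delta$ are \EX, and all of these are independent. Step 2 keeps the excesses, resamples the minimum, and leaves the rest of $D$ alone. So the claim holds before the next move.

Thus each move chooses a uniform triple from its block, which gives (a), together with a value $\xi\sim\EX$ that is independent of this triple and of the history. The blocks depend only on the chosen triples, not on the values $\xi$. Hence the joint law of the triples and the values $\xi$ factorises, which gives (b).
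\end{proof}

\subsection{Counting the Moves}

Let
$$M=\lceil 2n\log n\rceil\qquad\text{and}\qquad r=\lceil 12\log n\rceil.$$

\begin{lemma}\label{lemcount}
With probability $1-O(1/n)$, the run has at most $M$ moves and $Y_p\le 4r$ for every row $p$.
\end{lemma}

\begin{proof}
An evicting move chooses a column of $T$, while a successful move chooses a column outside $T$ and adds it to those of $T$. So the columns of $T$ are exactly those chosen so far, and a stage ends precisely when a column is chosen for the first time. By Lemma \ref{lemfresh}(a) the run is therefore a coupon collector's process on the $n$ columns. It ends almost surely, and
$$\Pr(\text{there are more than $M$ moves})\le n(1-1/n)^M\le 1/n.$$

Fix a row $p$. Given its history, a move evicts $p$ with probability at most $1/n$, because it must choose the column that $p$ occupies. Hence
$$\Pr(\text{$p$ is evicted by at least $r$ of the first $M$ moves})\le\binom Mr n^{-r}\le\Big(\frac{eM}{rn}\Big)^r\le 2^{-r}\le n^{-8}.$$
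Row $p$ is waiting only at the root of stage $p$ and at the nodes created by evicting it, and at most two moves are made from each node. So with probability $1-O(1/n)$ there are at most $M$ moves in all, and at most $2r$ by each row.

Now condition on any sequence of chosen triples for which this holds. By Lemma \ref{lemfresh}(b), $Y_p$ is a sum of at most $2r$ independent \EX\ variables $\xi$. Since $\E e^{\xi/2}=2$, Markov's inequality bounds the conditional probability that $Y_p>4r$ by $2^{2r}e^{-2r}\le n^{-7}$. A union bound over $p$ finishes the proof.
\end{proof}

\subsection{Cost}

Suppose that a move chooses $(p,j,c)$ in the stage with $x$ unused colours, and consider the first move of the run that chose this triple. By the end of that move's subtraction, the entry $D_{p,j,c}$ has fallen from $C_{p,j,c}$ to zero, purely through subtractions made by moves of row $p$. Each of these moves had at least $x$ unused colours, and so subtracted at most $\xi/(nx)$. Therefore
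\begin{equation}\label{eqtriple}
C_{p,j,c}\le\frac{Y_p}{nx}.
\end{equation}

Assume the conclusion of Lemma \ref{lemcount}. Each stage then ends at some $S_t$ with $t\le M+1$. This set is obtained from $S_1$ by a chain of $\lfloor\log_2t\rfloor$ moves, so the stage puts at most $\log_2(M+1)$ new triples into $T$. Summing \eqref{eqtriple} over the stages, and ignoring the savings from deleted triples, we get
$$C(T)\le\sum_{x=1}^n\log_2(M+1)\cdot\frac{4r}{nx}=O\Big(\frac{\log^3n}{n}\Big).$$
This proves (b).

\subsection{Running Time}

Copying $C$ takes time $O(n^3)$. A move scans a block and copies a state, which takes time $O(nx)$. Let $\tau_x$ be the number of moves in the stage with $x$ unused colours. As in any coupon collector's process, the $\tau_x$ are independent and geometric, with success probabilities $x/n$. So $x\tau_x$ has mean $n$ and variance at most $n^2$, and Chebyshev's inequality gives $\sum_x x\tau_x\le2n^2$ with probability at least $1-1/n$. The moves then take total time $O(n\sum_x x\tau_x)=O(n^3)$. This proves (a), and with it Theorems \ref{thmain} and \ref{thFS}.\qed

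\section{Two Variants}\label{secvar}

\subsection{Bounded Depth}
An augmentation of {\bf BDTS}$(k)$ adds $2^{k+1}-1$ triples. The bounds of Theorem \ref{thFS} can still be met if each of our stages may add only $L=2^{k+1}$ triples. Make $b=\lceil M^{1/L}\rceil$ moves from each state instead of two, again in breadth-first order.

The proof changes in two places. Each row now makes at most $br$ moves, and the same estimate gives $Y_p\le2br$. Also, since $b^L\ge M$, every stage ends at depth at most $L$. So \whp\ the time is $O(n^3)$ and the cost is
$$O(Lb\,n^{-1}\log^2n)=O(2^kn^{-1+1/L}\log^3n).$$
This is within the bound of Theorem \ref{thFS}(b). Indeed, $\theta_k-1/L\ge L^{-2}\ge\frac14(\log n)^{-2\gamma}$ and $\gamma<1/2$, so that $n^{\theta_k-1/L}\ge\log^2n$ for large $n$.

\subsection{A Deterministic Version}
The fresh samples in Step 2 of \Move\ can be read from the input. List the entries of $C$ that exceed 1, in a fixed order of positions, and use their excesses over 1 as the samples. There are \whp\ more than $M$ of them.

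For the analysis, pad this list to an infinite sequence of independent \EX\ variables, and form $C'$ from $C$ by redrawing the excesses independently. Then $C'$ has the law of $C$ and is independent of the samples, so Section \ref{secproof} applies to the run on $C'$. In that run, \whp, the values $\delta$ in any one row add up to at most $4r/n<1$. An entry that starts above 1 is then never the minimum of a block, whatever its exact value. Hence the run on $C$ makes the same moves and outputs the same assignment, at the same cost.

\end{document}
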